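\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gram}{Gram}

\title{Integrals of Spectrahedra and Nonnegative Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

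\begin{document}

\begin{abstract}
A Minkowski integral of spectrahedral shadows, such as the fiber body of a spectrahedron, is described by a continuum of linear matrix inequalities. We determine which moment cones and which cones of nonnegative forms are projections of slices of products of cones over such integrals. The families may be merely measurable and the matrix sizes unbounded. The moment cone has such a lift only in Hilbert's cases. The cone of nonnegative forms has one exactly for quadratic forms, for forms in at most three variables and for quaternary quartics, but its base is a projection of a slice of a fiber body only in Hilbert's cases. We also show that for almost every Euclidean norm the fiber body of Gram spectrahedra is not semi-algebraic, unless it is a point or a segment.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{V23} Vill averages families of spectrahedra by means of the fiber body of Mathis and Meroni \cite{MM}, which extends the fiber polytope of \cite{BS}. The underlying operation is the Minkowski integral of Aumann \cite{Au}. Given convex sets $Z_s\subset\R^N$ indexed by a measure space, it produces the set of all points
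\[
\int\gamma(s)\dd s,\qquad \gamma(s)\in Z_s.
\]
When the $Z_s$ are spectrahedra, this set is described by infinitely many linear matrix inequalities which are coupled by finitely many linear equations. The subject of this paper is what such descriptions can express.

With finitely many linear matrix inequalities one obtains the spectrahedral shadows. Helton and Nie \cite{HN} conjectured that these are all convex semi-algebraic sets. Scheiderer \cite{Sch18} disproved the conjecture. He showed that the cone $P_{n,2d}$ of nonnegative forms of degree $2d$ in $n$ variables and its dual, the moment cone $P_{n,2d}^*$, are shadows only in \emph{Hilbert's cases}
\[
n\le2,\qquad 2d=2,\qquad (n,2d)=(3,4).
\]
Further counterexamples were found in \cite{Fa} and \cite{BKT}. All these proofs use that a semidefinite description is semi-algebraic. Integrals have no such regularity. Every zonoid and every planar convex body is a Minkowski integral of polytopes, so the cones over integrals include the exponential cone and the power cones.

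We say that a convex set has an \emph{integral lift} if it is a projection of a slice of a product of cones over Minkowski integrals of shadows. We allow arbitrary measurable families with no bound on the matrix size. Our main result is the following classification (Theorems \ref{thm:moment} and \ref{thm:forms}).
\begin{enumerate}
\item The moment cone $P_{n,2d}^*$ has an integral lift exactly in Hilbert's cases.
\item The cone $P_{n,2d}$ has an integral lift exactly if $n\le3$, $2d=2$ or $(n,2d)=(4,4)$.
\item A compact base of $P_{n,2d}$ is a projection of a slice of the fiber body of a compact shadow exactly in Hilbert's cases.
\end{enumerate}
Thus integration represents some of Scheiderer's counterexamples, but it does not repair the Helton--Nie conjecture, and it distinguishes a cone from its dual. We also show that all compact convex semi-algebraic sets of dimension at most four have integral lifts (Proposition \ref{prop:four}).

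The negative statements rest on a rigidity property (Theorem \ref{thm:reduction}). If many supporting hyperplanes meet a convex set in common points, then the support functions of the $Z_s$ are confined to a space of finite dimension, and the integral can be replaced by countably many finite sums. A finite analogue is the use of chains of faces to control Minkowski summands of polytopes \cite{Sh}. Once we have a finite sum, (1) and the negative part of (2) follow from the local arguments of \cite{Sch18}. The positive part of (2) comes from theorems of Scheiderer \cite{Sch06} and Benoist \cite{Be}. Statement (3) needs an additional maximal inequality.

We then return to the examples of \cite{V23}. Vill asks whether the fiber bodies of Gram spectrahedra of binary sextics and of ternary quartics are semi-algebraic. These bodies depend on a norm on the space of forms. For almost every Euclidean norm the answer is no, in these two cases and in all larger ones (Theorem \ref{thm:gram}). Our argument does not decide the question for an individual norm.

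The paper is organized as follows. Section \ref{sec:integrals} contains the definitions and three basic lemmas. In Section \ref{sec:lifts} we prove the rigidity property. We apply it to moment cones in Section \ref{sec:moment} and to nonnegative forms in Section \ref{sec:forms}. Section \ref{sec:gram} treats Gram spectrahedra and is independent of the others.

\section{Introduction to Minkowski integrals}
\label{sec:integrals}

A \emph{spectrahedral shadow}, or \emph{shadow} for short, is a set
\[
S(c)=\Big\{z\in\R^N\colon \exists w\in\R^m\ \ A_0+\sum_i z_iA_i+\sum_j w_jB_j\succeq0\Big\},
\]
where $c=(A_i,B_j)$ is a tuple of symmetric $k\times k$ matrices. We call $(m,k)$ the \emph{format}. Affine images and preimages, finite sums, conic hulls and convex hulls of finite unions of shadows are shadows, see \cite{NS}.

\begin{dfn}
Let $\Omega$ be a standard Borel space with a $\sigma$-finite measure. A family of shadows $Z_s\subset\R^N$ $(s\in\Omega)$ is \emph{measurable} if $\Omega$ has a countable Borel partition such that on each part $Z_s=S(c(s))$ for a fixed format and a Borel map $c$. A \emph{section} is an integrable map $\gamma$ with $\gamma(s)\in Z_s$ almost everywhere. The \emph{Minkowski integral} is the convex set
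\[
Z=\int_\Omega Z_s\dd s=\Big\{\int_\Omega\gamma(s)\dd s\colon\gamma\text{ a section}\Big\}.
\]
Put $\wh Z=\{(t,tz)\colon t\ge0,\ z\in Z\}$. An \emph{integral lift} of a set $K$ is a representation
\begin{equation}\label{eq:lift}
K=\pi\big(L\cap(\wh Z^1\times\dots\times\wh Z^r)\big)
\end{equation}
with nonempty Minkowski integrals $Z^i$, an affine subspace $L$ and a linear map $\pi$.
\end{dfn}

\begin{example}\label{ex:basic}
(i) The fiber body of a compact shadow under a linear projection is the integral of its fibers against Lebesgue measure. It is compact, and its support function is the integral of the support functions of the fibers \cite{MM}. A compact shadow $S$ is itself the fiber body of $S\times[0,1]$.

(ii) Every shadow is an integral over a one-point space. If a closed convex cone is the union of countably many shadows $S_j$, then it is the integral of the family $\cone(S_j)$ against counting measure.

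(iii) The length measure of a planar convex body has barycenter zero. By Choquet's theorem it is a mixture of such measures with at most three atoms, so the body is an integral of triangles and segments. Hence the factors in \eqref{eq:lift} may be arbitrary closed pointed cones of dimension three, as well as positive semidefinite (psd) cones and cones over zonoids.
\end{example}

For compact fibers the next lemma is in \cite{MM}.

\begin{lem}\label{lem:faces}
A point $\int\gamma$ minimizes a linear function $w$ on $Z$ if and only if $\gamma(s)$ minimizes $w$ on $Z_s$ for almost all $s$. In this case the face of $Z$ in direction $w$ is the Minkowski integral of the faces of the $Z_s$ in direction $w$.
\end{lem}
\begin{proof}
Where $\gamma(s)$ is not a minimizer, choose a better point of $Z_s$ as a semi-algebraic function of $(c(s),\gamma(s))$. If this happens on a set of positive measure, we modify $\gamma$ on a subset of finite positive measure on which the better point is bounded. This lowers $w(\int\gamma)$. The converse is clear. The faces $Z_s\cap\{w=w(\gamma(s))\}$ again form a measurable family.
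\end{proof}

We need a version of Richter's theorem \cite{Ri} in which the atoms can be chosen at random.

\begin{lem}\label{lem:richter}
Let $v$ be an integrable map from $\Omega$ to a vector space of finite dimension. Let $\mathcal R$ be its essential range and $E$ the span of $\mathcal R$. Then $\int v$ lies in the interior of $\cone(\mathcal R)$ in $E$. For some $l\ge0$, the set of $(s_1,\dots,s_l)\in\Omega^l$ with $\int v\in\cone(v(s_1),\dots,v(s_l))$ has positive measure.
\end{lem}
\begin{proof}
We have $v(s)\in\mathcal R$ almost everywhere. A linear function on $E$ that is nonnegative on $\mathcal R$ and nonpositive at $\int v$ vanishes at almost all $v(s)$, hence is zero. This gives the first claim. It follows that $\int v$ is interior to $\cone(v_1,\dots,v_l)$ for some $v_j\in\mathcal R$. This persists under small perturbations of the $v_j$ in $E$, and each neighbourhood of $v_j$ has a preimage of positive measure.
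\end{proof}

Finally we recall the factorization attached to a shadow, compare \cite{GPT} and \cite{Sch18}.

\begin{lem}\label{lem:factor}
For each format there are semi-algebraic maps $A(c,z)$ and $B(c,y)$ with values in square matrices such that
\[
y(z)=\|A(c,z)B(c,y)\|^2
\]
for all $z\in S(c)$ and all affine functions $y$ that are nonnegative on $S(c)$. Here $\|\cdot\|$ is the Frobenius norm.
\end{lem}
\begin{proof}
Let $M(z,w)$ be the pencil, enlarged by a diagonal entry $1$. On the affine hull of the spectrahedron $\{M\succeq0\}$ it becomes strictly feasible after compression to its range at a relative interior point. By semidefinite duality there is $Y\succeq0$ with $y(z)=\tr(M(z,w)Y)$ on the spectrahedron. Choose $w=w(c,z)$ and $Y=Y(c,y)$ semi-algebraically, and take the psd square roots of $M(z,w)$ and $Y$.
\end{proof}

\section{Lifts over integrals of spectrahedra}
\label{sec:lifts}

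In this section we fix an integral lift \eqref{eq:lift} of a nonempty set $K$, with $Z^i=\int_{\Omega_i}Z_s\dd s$. We take the $\Omega_i$ disjoint and regard the ambient spaces of the $Z^i$ as orthogonal summands of one space $\R^N$. Points of $C=\wh Z^1\times\dots\times\wh Z^r$ are written $u=(t_i,t_iz_i)_i$. Our main tool is Theorem \ref{thm:reduction}. We prepare it by lifting the affine functions that are nonnegative on $K$.

\begin{lem}\label{lem:dual}
After omitting factors and passing to faces of the $Z^i$, the following holds. For each affine function $y\ge0$ on $K$ there are $a_0\ge0$, $a_1,\dots,a_r\in\R$ and $b\in\R^N$ such that $a_i+\bil b\cdot\ge0$ on $Z^i$ and
\[
y(\pi(u))=a_0+\sum_i t_i\big(a_i+\bil b{z_i}\big)\qquad(u\in L\cap C).
\]
\end{lem}
\begin{proof}
Let $u$ be a relative interior point of $L\cap C$. If $t_i=0$ at $u$, then the $i$-th component vanishes on $L\cap C$ and we omit it. If $z_i$ is not in the relative interior of $Z^i$, it minimizes a linear function that is not constant on $Z^i$. We can then replace $Z^i$ by the corresponding face without changing $L\cap C$, and this face is an integral by Lemma \ref{lem:faces}. After finitely many steps $u$ is in the relative interior of $C$. The claim is now conic duality under Slater's condition.
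\end{proof}

The admissible tuples $(y,a,b)$ form a closed convex set. For each $y$ we take the solution $(a,b)$ of least norm. Then $b(y)$ is a Borel function of $y$.

For $I\subset\{1,\dots,r\}$ let $K_I$ be the set of points of $K$ that have a preimage in $L\cap C$ with $\{i\colon t_i>0\}=I$, and let $\Omega_I=\bigcup_{i\in I}\Omega_i$. The finitely many sets $K_I$ cover $K$. For $x\in K_I$ we fix such a preimage. It gives a section $\gamma_x$ on $\Omega_I$ with $\int_{\Omega_i}\gamma_x=z_i$, and a function $t_x$ on $\Omega_I$ with value $t_i$ on $\Omega_i$.

Suppose that $y\ge0$ on $K$ and $y(x)=0$ for some $x\in K_I$. Then $a_0=0$, and $a_i+\bil b{z_i}=0$ for $i\in I$. Put
\[
h(y)(s)=\inf\{\bil{b(y)}z\colon z\in Z_s\}\qquad(s\in\Omega_I).
\]
Lemma \ref{lem:faces} gives
\begin{equation}\label{eq:contact}
h(y)=\bil{b(y)}{\gamma_x}\quad\text{in }L^1(\Omega_I).
\end{equation}
In particular $a_i=-\int_{\Omega_i}h(y)$ for $i\in I$. For every $x'\in K_I$ we therefore have
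\begin{equation}\label{eq:slack}
y(x')=\int_{\Omega_I}t_{x'}(s)\big(\bil{b(y)}{\gamma_{x'}(s)}-h(y)(s)\big)\dd s,
\end{equation}
and the integrand is nonnegative.

\begin{thm}\label{thm:reduction}
Let $Y$ be a set of affine functions, each of which is nonnegative on $K$ and has a zero in $K_I$. Assume that $h(Y)$ spans a subspace of $L^1(\Omega_I)$ of finite dimension. Then $K_I$ is covered by countably many shadows on which all $y\in Y$ are nonnegative.
\end{thm}
\begin{proof}
Choose an integrable Borel map $e\colon\Omega_I\to\R^M$ whose components form a basis of the span of $h(Y)$, and write $h(y)=\bil{\lambda(y)}e$. Let $\mathcal H$ be the space of functions on $Y$ spanned by the components of $b$ and $\lambda$ and by the coefficients of $y$. It has finite dimension. For a point $x$ of the ambient space of $K$, and for $z\in Z_s$, consider the elements
\[
\iota(x)\colon y\mapsto y(x),\qquad v(s,z)\colon y\mapsto\bil{b(y)}z-\bil{\lambda(y)}{e(s)}
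\]
of $\mathcal H$. They are affine in $x$ and in $z$.

Fix $y\in Y$. For almost all $s$ we have $v(s,z)(y)\ge0$ for every $z\in Z_s$. The evaluations at points of $Y$ have a countable dense subset in $\mathcal H^*$. After removing one null set from $\Omega_I$ we may therefore assume that all $v(s,z)$ are nonnegative on all of $Y$. For a tuple $\omega=(s_1,\dots,s_l)$ define
\[
S_\omega=\Big\{x\colon\iota(x)\in\sum_{j=1}^l\cone\big(v(s_j,Z_{s_j})\big)\Big\}.
\]
This is a shadow on which every $y\in Y$ is nonnegative. For $x\in K_I$, equation \eqref{eq:slack} says that $\iota(x)=\int t_x(s)v(s,\gamma_x(s))\dd s$ in $\mathcal H$. By Lemma \ref{lem:richter}, the set
\[
T_x=\{\omega\colon x\in S_\omega\}\subset\bigsqcup_{l\ge0}\Omega_I^l
\]
has positive measure.

It remains to find countably many tuples that meet all these $T_x$. Split the space of tuples into countably many parts of finite measure, on each of which $l$ and the formats are constant. On one part the condition $x\in S_\omega$ is a fixed semi-algebraic condition on $x$ and $(c(s_j),e(s_j))_j$. The traces of the sets $T_x$ on this part therefore have finite Vapnik--Chervonenkis dimension \cite[Chapter 5]{vdD}. By the $\epsilon$-net theorem \cite{VC,HW}, for each $\epsilon>0$ some finite set meets all traces of measure at least $\epsilon$. We take the union of these finite sets over all parts and all rational $\epsilon>0$.
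\end{proof}

By \eqref{eq:contact}, the dimension hypothesis holds whenever all $y\in Y$ vanish at one common point of $K_I$. This already characterizes the cones that come from a single integral.

\begin{cor}\label{cor:cones}
A closed convex cone $K$ is a linear image of an affine slice of a Minkowski integral of shadows if and only if it is a countable union of shadows.
\end{cor}
\begin{proof}
Such a representation is a lift with one factor and $t_1=1$. Apply Theorem \ref{thm:reduction} to the dual cone $Y=K^*$, whose elements all vanish at $0$. The converse is Example \ref{ex:basic}(ii).
\end{proof}

If there is no common zero, we use chains of zeros and the following lemma.

\begin{lem}\label{lem:grid}
Let $\eta\colon[0,1]^m\to\R^N$ be Lebesgue measurable, and let $h$ be a map from $[0,1]^m$ to a real vector space. Assume that on each axis-parallel line $h=\Lambda\circ\eta$ for a linear map $\Lambda$ depending on the line. Then for each $\epsilon>0$ there is a set $A$ of measure greater than $1-\epsilon$ such that $h(A)$ spans a space of finite dimension.
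\end{lem}
\begin{proof}
Choose $q\in[0,1]^m$ and samples $T_1,\dots,T_m\subset[0,1]$ of sizes $M_1,\dots,M_m$, uniformly and independently. A point of \emph{stage} $j$ is obtained from $q$ by replacing the first $j$ coordinates by elements of $T_1,\dots,T_j$. Each point $q'$ of stage $j-1$ has $M_j$ successors of stage $j$, all on one axis-parallel line through $q'$.

The values of $\eta$ at $q'$ and its successors are exchangeable, and at most $N$ of them can lie outside the span of the others. So, except with probability at most $N/M_j$, the vector $\eta(q')$ is a linear combination of the values at the successors. The same linear relation then holds for $h$. Choose $M_1,M_2,\dots$ successively so large that
\[
\sum_{j=1}^m M_1\cdots M_{j-1}\,\frac N{M_j}<\epsilon.
\]
With probability greater than $1-\epsilon$ all these relations hold, and then $h(q)$ lies in the span of $h(T_1\times\dots\times T_m)$. By Fubini's theorem we can fix the samples.
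\end{proof}

\begin{rem}
Closures and dual cones cannot be admitted in the definition of a lift without making it vacuous. Let $K$ be any closed convex cone with interior points, and let $Z$ be the zonoid $\int[0,s]\dd s$, taken over $s\in K$ with $|s|\le1$. Then $K$ is the closure of a projection of $\wh Z$, and $K^*$ is a slice of the dual cone of $\wh Z$.
\end{rem}

\section{Moment cones}
\label{sec:moment}

From now on $n\ge2$ and $m=n-1$. We identify forms of degree $2d$ with polynomials of degree at most $2d$ on $\R^m$ by setting the first variable equal to $1$. By Hilbert's theorem, $P_{n,2d}$ equals the cone $\Sigma_{n,2d}$ of sums of squares exactly in Hilbert's cases.

\begin{thm}\label{thm:moment}
The moment cone $P_{n,2d}^*$ has an integral lift if and only if $(n,2d)$ is one of Hilbert's cases. The same holds for its base $K=\{\ell\in P_{n,2d}^*\colon\ell(|x|^{2d})=1\}$.
\end{thm}
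\begin{proof}
In Hilbert's cases both sets are spectrahedra. A lift of the cone gives a lift of $K$. So assume that we are not in Hilbert's cases and that $K$ has an integral lift.

For $\xi$ on the unit sphere let $\delta_\xi\in K$ be the evaluation at $\xi$. Choose $I$ such that $\{\xi\colon\delta_\xi\in K_I\}$ is not a null set. After a rotation this set contains $\xi_0=(0,\dots,0,1)$. Let $Y$ be the set of nonnegative forms that vanish at $\xi_0$. By Theorem \ref{thm:reduction} there is a shadow $S$ on which $Y$ is nonnegative and for which $\{\xi\colon\delta_\xi\in S\}$ is not null. This set is semi-algebraic, so it has interior points.

The rest is Scheiderer's scaling argument \cite{Sch18}. As a set of polynomials on $\R^m$, the set $Y$ is invariant under translations and dilations, since $\xi_0$ lies at infinity. Semi-algebraic functions are analytic on a dense open set. Hence Lemma \ref{lem:factor} gives a ball, which we translate to the origin, and a finite-dimensional space $U$ of analytic functions on it, such that every element of $Y$ is a sum of squares of elements of $U$. Choose a basis $u_1,\dots,u_k$ of $U$ whose lowest order forms $u_j^0$ are linearly independent, and let $d_j=\deg u_j^0$. As $\epsilon\to0$, the functions $u_j^\epsilon(q)=\epsilon^{-d_j}u_j(\epsilon q)$ converge to $u_j^0$ uniformly on the unit ball.

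Some $f\in Y$ is not a sum of squares. To see this, take a nonnegative form that is not a sum of squares, subtract the largest possible multiple of $|x|^{2d}$, and rotate a zero to $\xi_0$. Since $f(q/\epsilon)$ lies in $Y$, there are psd matrices $G_\epsilon$ with
\[
f=(u^\epsilon)^TG_\epsilon\,u^\epsilon
\]
on the unit ball. Integrating over the ball shows that $\tr G_\epsilon$ stays bounded, because the $u_j^0$ are linearly independent. A limit of the $G_\epsilon$ writes $f$ as a sum of squares of polynomials, a contradiction.
\end{proof}

\section{Nonnegative forms}
\label{sec:forms}

In this section $K$ is the base of $P_{n,2d}$ consisting of the forms with integral $1$ over the unit sphere. We show the following.

\begin{thm}\label{thm:forms}
\leavevmode
\begin{enumerate}
\item The cone $P_{n,2d}$ has an integral lift if and only if $n\le3$, $2d=2$ or $(n,2d)=(4,4)$. The same holds for $K$.
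\item The set $K$ is a linear image of an affine slice of the fiber body of a compact shadow if and only if $(n,2d)$ is one of Hilbert's cases.
\end{enumerate}
\end{thm}
\begin{proof}
In Hilbert's cases $P_{n,2d}$ is a shadow and $K$ is a compact shadow, so Example \ref{ex:basic} applies. The other cases are Propositions \ref{prop:positive}, \ref{prop:negative} and \ref{prop:fiber}.
\end{proof}

\begin{prop}\label{prop:positive}
If $n=3$ or $(n,2d)=(4,4)$, then $P_{n,2d}$ is a Minkowski integral of shadows.
\end{prop}
\begin{proof}
By Example \ref{ex:basic}(ii) it suffices that the shadows $\{f\colon|x|^{2j}f\in\Sigma_{n,2d+2j}\}$ cover $P_{n,2d}$. For $n=3$ this is \cite[Corollary 3.12]{Sch06}.

Let $f\in P_{4,4}$, and let $A$ be the ring of fractions $g/|x|^{2j}$ with $g$ a form of degree $2j$. It is generated by the elements $x_ix_k/|x|^2$, whose squares add up to $1$. So its sums of squares form an archimedean preordering. By the local-global principle \cite[Theorem 2.8]{Sch06}, an element of $A$ is a sum of squares if it is one in every localization at a maximal ideal. These localizations are local rings of $\mathbb P^3$. In each of them $f/|x|^4$ is the square of a unit times a dehomogenization of $f$. By \cite[Theorem 2.4]{Be}, a nonnegative polynomial of degree at most four in three variables is a sum of squares in every such local ring. Hence $f/|x|^4$ is a sum of squares in $A$, and we clear denominators.
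\end{proof}

For $q\in\R^m$ let $y_q$ be the function $f\mapsto f(q)$. Given a lift of $K$, we write $b(q)$ and $h(q)$ for $b(y_q)$ and $h(y_q)$.

\begin{prop}\label{prop:negative}
If $n\ge4$ and $2d\ge6$, or if $n\ge5$ and $2d\ge4$, then $K$ has no integral lift.
\end{prop}
\begin{proof}
Let $F$ be the Motzkin form in the first case and the Choi--Lam form in the second,
\[
q_1^4q_2^2+q_1^2q_2^4+q_3^6-3q_1^2q_2^2q_3^2,\qquad
q_1^2q_2^2+q_2^2q_3^2+q_3^2q_1^2+q_4^4-4q_1q_2q_3q_4,
\]
regarded as a form on $\R^m$. It is nonnegative and not a sum of squares \cite{CL}, and its real zeros span $\R^m$. After a linear change of coordinates it vanishes on all coordinate axes. For $p\in\R^m$ let $f_p\in K$ be the suitable positive multiple of $F(q-p)$. Then $y_q(f_p)=0$ whenever $q$ lies on an axis-parallel line through $p$.

Suppose that $K$ has an integral lift. The sections of a measurable family form a Borel subset of the separable space $L^1$. So the sets $Z^i$ and $K_I$ are Souslin sets, and
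\[
A_0=\{p\in[0,1]^m\colon f_p\in K_I\}
\]
is Lebesgue measurable. Choose $I$ such that $A_0$ has positive measure. For $q\in A_0$ the function $y_q$ vanishes at $f_q\in K_I$, so $h(q)\in L^1(\Omega_I)$ is defined. Put $\eta=b$ on $A_0$, and extend $\eta$ and $h$ by zero to $[0,1]^m$. If an axis-parallel line contains a point $p\in A_0$, then \eqref{eq:contact} gives $h(q)=\bil{\eta(q)}{\gamma_{f_p}}$ along this line. On the other lines $h=0$. By Lemma \ref{lem:grid} there is $A\subset A_0$ of positive measure such that $h(A)$ spans a space of finite dimension.

Apply Theorem \ref{thm:reduction} to $Y=\{y_q\colon q\in A\}$. We obtain a shadow $S$ for which
\[
\{p\colon f_p\in S\text{ and }y_p\ge0\text{ on }S\}
\]
has positive measure. This set is semi-algebraic. It therefore has an interior point $p$ near which the matrix $B(c,y_q)$ of Lemma \ref{lem:factor} is analytic in $q$. Then $F(q-p)$ is a sum of squares of functions that are analytic at $p$. Comparing lowest order terms shows that $F$ is a sum of squares of forms, a contradiction.
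\end{proof}

In the remaining cases Theorem \ref{thm:reduction} gives no contradiction, in view of Proposition \ref{prop:positive}. We use instead that the fibers of a compact set are uniformly bounded, together with the following maximal inequality. Its proof uses Auerbach's choice of a basis of almost maximal volume.

\begin{lem}\label{lem:maximal}
Let $\mathcal H$ be a space of continuous functions on a ball, of finite dimension $D$. Let $s\mapsto u_s\in\mathcal H$ be integrable with all $u_s\ge0$, and assume that $f=\int u_s\dd s$ is positive on a dense set. Then for each $C>0$ we have $u_s\le Cf$ for all $s$ outside a set of measure at most $2D/C$.
\end{lem}
\begin{proof}
We may replace $\mathcal H$ by the span of the essential range of $s\mapsto u_s$. By Lemma \ref{lem:richter}, every element of $\mathcal H$ is then bounded in absolute value by a multiple of $f$. So the functionals $u\mapsto u(q)/f(q)$, with $f(q)>0$, form a bounded spanning subset of $\mathcal H^*$. Choose $D$ of them, at points $q_1,\dots,q_D$, whose determinant is at least half the supremum in absolute value. By Cramer's rule each of the others is a combination of these with coefficients in $[-2,2]$. Hence
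\[
u_s\le2\Big(\sum_{j=1}^D\frac{u_s(q_j)}{f(q_j)}\Big)f.
\]
The sum in brackets has integral $D$, and the claim follows from Markov's inequality.
\end{proof}

\begin{prop}\label{prop:fiber}
Let $n=3$ and $2d\ge6$, or let $(n,2d)=(4,4)$. Then $K$ is not a linear image of an affine slice of the fiber body $Z$ of a compact shadow.
\end{prop}
\begin{proof}
Suppose that it is. This is a lift with one factor and $t_1=1$, so $K_I=K$ for $I=\{1\}$. The fibers $Z_s$ form a semi-algebraic family of uniformly bounded compact sets over a bounded set $\Omega$. The support function of $Z$ is an integral of a bounded semi-algebraic function, so $Z$ is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{CLR}. These properties survive the passage to faces in Lemma \ref{lem:dual}. Thus $b(q)$ and $h(q)(s)$ are definable functions of $q$ and of $(q,s)$. We use that a definable function is $C^6$ on a dense open set with null complement \cite{vdD}.

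\emph{Step 1: a space of finite dimension.} Since $m\ge2$, every line in $\R^m$ lies in the zero set of some element of $K$. By \eqref{eq:contact} and Lemma \ref{lem:grid} there are linearly independent elements $h(q_1),\dots,h(q_M)$ of $L^1(\Omega)$ such that
\[
h(q)=\sum_j\lambda_j(q)h(q_j)
\]
for all $q$ in a set of positive measure. Equality almost everywhere is a definable condition. So the identity holds on a closed ball $O$, on which we may assume $b$ and $\lambda$ to be $C^6$. By continuity in $q$, for almost every $s$ it holds at $s$ for all $q\in O$. Let $\mathcal H$ be the space of functions on $O$ spanned by the components of $b$ and $\lambda$. For $f\in K$, equation \eqref{eq:slack} becomes
\[
f|_O=\int_\Omega u^f_s\dd s,\qquad u^f_s(q)=\bil{b(q)}{\gamma_f(s)}-h(q)(s).
\]
The functions $u^f_s$ are nonnegative and lie in a bounded subset of $\mathcal H$ that does not depend on $f$ or $s$.

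Apply Lemma \ref{lem:factor} to $Z_s$ and the affine functions $\bil{b(q)}\cdot-h(q)(s)$. It shows that $u^f_s$ is a sum of squares of elements of a space $U_s$, spanned by the entries of a matrix $B_s(q)$ that is definable in $(s,q)$ and independent of $f$. By Fubini's theorem there is an interior point $p$ of $O$ such that, for almost all $s$, the elements of $U_s$ are $C^6$ near $p$. We translate $p$ to the origin.

\emph{Step 2: a degenerating form.} Let $e=3$ if $n=3$, and $e=2$ if $n=4$. Since $P_{n,2e}\ne\Sigma_{n,2e}$, some form $R$ spans an extreme ray of $P_{n,2e}$ and is not a square. Hence no nonzero polynomial $g$ of degree at most $e$ satisfies $g^2\le CR$ for a constant $C$. After a linear substitution in $R$, its dehomogenization has degree exactly $2e$. As in \cite{Re} we rescale it and put
\[
f_r(q)=r^{2e}R(q/r),\qquad r=1,\tfrac12,\tfrac13,\dots
\]
These polynomials have bounded coefficients and the same part of degree $2e$. So there is a linear combination $\partial$ of derivatives of order $2e$ at the origin with $\partial f_r=1$ for all $r$. By Step 1 we can write $f_r=\int u_{s,r}\dd s$ on $O$, where $u_{s,r}$ is a sum of squares from $U_s$ and is bounded in $\mathcal H$ uniformly in $s$ and $r$. Thus
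\begin{equation}\label{eq:one}
\int_\Omega\partial u_{s,r}\dd s=1,\qquad|\partial u_{s,r}|\le C_0.
\end{equation}

\emph{Step 3: dominated summands disappear.} Fix $C>0$ and a point $s$ as at the end of Step~1. We claim that $\partial u_{s,r}\to0$ along any sequence of values $r\to0$ with $u_{s,r}\le Cf_r$. Write $u_{s,r}$ as a sum of $\dim U_s$ squares, and let $g_r^2$ be one of them. The functions $g_r$ are pointwise bounded, hence bounded in $U_s$. Let $T_r$ be the Taylor polynomial of $g_r$ of degree $e$. For fixed $q\in\R^m$ we get
\[
|r^{-e}T_r(rq)|\le\sqrt{CR(q)}+O(r).
\]
So the polynomials $r^{-e}T_r(rq)$ are bounded, and every limit $g$ of them satisfies $g^2\le CR$. By the choice of $R$ they tend to zero, and therefore $T_r\to0$. In the Leibniz formula for $\partial(g_r^2)$, each term is a derivative of $g_r$ of order at most $e$ times a bounded factor. This proves the claim.

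By dominated convergence, the part of the integral \eqref{eq:one} over $\{s\colon u_{s,r}\le Cf_r\}$ tends to zero. By Lemma \ref{lem:maximal} the rest is at most $2C_0\dim\mathcal H/C$. For large $C$ this is a contradiction.
\end{proof}

This finishes the proof of Theorem \ref{thm:forms}. The idea of Proposition \ref{prop:positive} also shows that there are no counterexamples of small dimension.

\begin{prop}\label{prop:four}
Every compact convex semi-algebraic set $K'$ of dimension at most four is a countable union of shadows, and hence has an integral lift.
\end{prop}
\begin{proof}
We work in the affine hull of $K'$, with the origin in the interior. Assume first that the closure $Y$ of the set of extreme points of the polar has dimension at most two. This is automatic if $\dim K'\le3$. Write $Y$ as a union of basic closed sets, adjoin square roots of the defining inequalities, and resolve singularities, using induction on the dimension for the singular loci. This gives a nonsingular affine variety $V$ of dimension at most two, possibly reducible, with $V(\R)$ compact, and a morphism $\varphi$ with $\varphi(V(\R))=Y$. Every nonnegative regular function on such a variety is a sum of squares \cite{Sch06}. So $x\in K'$ if and only if $1-\bil x\varphi$ is a sum of squares. Bounding the degrees of the squares gives countably many shadows with union $K'$.

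Now let $\dim K'=4$. Call a boundary point \emph{round} if near it $K'$ is defined by one polynomial inequality with nonzero gradient and the boundary has positive Gauss curvature. A three-dimensional semi-algebraic set of extreme points contains a round point. Otherwise the Gauss map would have fibers of positive dimension on an open piece of the boundary, and this piece would contain segments. So the closure $X$ of the set of extreme points that are not round has dimension at most two. The polar of a four-dimensional body with a round point has a three-dimensional set of extreme points. Hence the first paragraph applies to $\conv X$.

By the theorem of Helton and Nie on positively curved boundaries \cite{HN}, the intersection of $K'$ with a small ball around a round point is a shadow. Thus countably many shadows contained in $K'$ cover all extreme points, and the convex hulls of their finite unions cover $K'$. Finally apply Example \ref{ex:basic}(ii) to the cone over $K'$.
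\end{proof}

\section{Gram spectrahedra}
\label{sec:gram}

Let $V$ be the space of forms of degree $2d$ in $n$ variables and $\Sigma=\Sigma_{n,2d}$. For $f\in\Sigma$ let $\gram(f)$ be the compact set of psd Gram matrices of $f$ in the monomial basis. A positive definite quadratic form $Q$ on $V$ defines a Euclidean norm. Up to a translation, the corresponding fiber body of \cite{V23} is
\[
F_Q=\int_{\{f\in\Sigma\colon Q(f)\le1\}}\gram(f)\dd f.
\]
For $d=1$ it is a point, and for binary quartics it is a segment.

\begin{thm}\label{thm:gram}
Let $n,d\ge2$ and $(n,d)\ne(2,2)$. The set of $Q$ for which $F_Q$ is semi-algebraic is contained in a countable union of proper analytic subsets of the cone of positive definite forms. In particular, it has measure zero.
\end{thm}

We first compute the integral over one segment of forms. We then let the norm degenerate to this segment. For linear functions $a,b$ on the space of Gram matrices put
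\[
\phi(f,u)=\max\{ua(G)+b(G)\colon G\in\gram(f)\}\qquad(f\in\Sigma,\ u>0).
\]
As a function of $f$ it is concave, upper semicontinuous, homogeneous of degree one and $O(|f|)$.

\begin{lem}\label{lem:pencil}
There are $a,b$, a linear function $\ell$ that is positive on $\Sigma\smallsetminus\{0\}$, and a line $(f_t)_{t\in\R}$ in $\{\ell=1\}$ that meets $\Sigma$ exactly for $0\le t\le1$, such that
\[
\psi(u)=\int_0^1\phi(f_t,u)\dd t
\]
is analytic and not algebraic.
\end{lem}
\begin{proof}
Call the first variables $x,y,z$.

(i) Let $d\ge3$ and $f_t=x^{2d-6}(tx^6+(1-t)y^6)$. Its Gram matrices are those of the binary sextic in the basis $x^3,x^2y,xy^2,y^3$, namely the psd matrices
\[
\begin{pmatrix}
t&0&-a&c\\ 0&2a&-c&b\\ -a&-c&-2b&0\\ c&b&0&1-t
\end{pmatrix}.
\]
The symmetry $y\mapsto-y$ lets us take $c=0$. For $0<t<1$ the conditions are $a^2\le-2tb$ and $b^2\le2(1-t)a$. The maximum of $ua+b$ is attained at $b=-a^2/(2t)$ and
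\[
a=\min\big(ut,\ 2(t^2(1-t))^{1/3}\big).
\]
This value of $a$ is the derivative of $\phi(f_t,u)$ in $u$. The first term is the smaller one exactly for $t\le8/(8+u^3)$. Therefore
\[
\psi''(u)=\int_0^{8/(8+u^3)}t\dd t=\frac{32}{(8+u^3)^2}.
\]

(ii) Let $d=2$, $n\ge3$ and $f_t=tx^4+(1-t)(y^4+z^4)$. Put $a=-\frac12(G_{x^2,y^2}+G_{x^2,z^2})$ and $b=-G_{y^2,z^2}$. We may average $G$ over the sign changes of the variables and the exchange of $y$ and $z$. Then $G$ has the blocks
\[
\begin{pmatrix}t&-a&-a\\-a&1-t&-b\\-a&-b&1-t\end{pmatrix},\qquad
\begin{pmatrix}2a&0&0\\0&2a&0\\0&0&2b\end{pmatrix}
\]
on $x^2,y^2,z^2$ and on $xy,xz,yz$. The conditions are $a,b\ge0$ and $2a^2\le t(1-t-b)$. The maximum of $ua+b$ is attained at $a=\min\big(ut/4,\sqrt{t(1-t)/2}\big)$, and
\[
\psi''(u)=\int_0^{8/(8+u^2)}\frac t4\dd t=\frac8{(8+u^2)^2}.
\]

In both cases $\psi''$ is a rational function with a nonzero residue, at $u=-2$ and at $u=\sqrt{-8}$ respectively. So $\psi'$, and hence $\psi$, is not algebraic. For $t\notin[0,1]$ the form $f_t$ takes negative values. For $\ell$ we take a multiple of integration over the unit sphere, after rescaling $y$ and $z$ so that $\ell(f_0)=\ell(f_1)$.
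\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gram}]
Let $\mathcal A_D$ be the set of functions $\chi\colon(0,\infty)\to\R$ that satisfy an equation $P(u,\chi(u))=0$ with $P\ne0$ of degree at most $D$. Membership in $\mathcal A_D$ means that the functions $u^i\chi(u)^j$, $i+j\le D$, are linearly dependent. Equivalently, all maximal determinants formed from their values vanish. So $\mathcal A_D$ is closed under pointwise limits. It is also closed under multiplication by constants. Put
\[
\psi_Q(u)=\int_\Sigma\phi(f,u)e^{-Q(f)}\dd f.
\]
By homogeneity, $\psi_Q(u)$ is a constant multiple of the maximum of $ua+b$ on $F_Q$. If $F_Q$ is semi-algebraic, then $\psi_Q\in\mathcal A_D$ for some $D$. For fixed $u$ the value $\psi_Q(u)$ is analytic in $Q$, so $\{Q\colon\psi_Q\in\mathcal A_D\}$ is the common zero set of analytic functions. We have to show that it is a proper subset. Suppose that $\psi_Q\in\mathcal A_D$ for all $Q$.

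Let $\Lambda\subset\{\ell=1\}$ be a line that meets the interior of $\Sigma$. Let $E$ be its span, write $V=E\oplus E'$, and for $0<\sigma\le1$ take
\[
Q(f+g)=\ell(f)^2+\sigma^2|f|^2+\sigma^{-2}|g|^2\qquad(f\in E,\ g\in E').
\]
Up to a constant factor, $\psi_Q(u)$ equals
\[
\iint_{f+\sigma g\in\Sigma}\phi(f+\sigma g,u)\,e^{-\ell(f)^2-\sigma^2|f|^2-|g|^2}\dd f\dd g.
\]
On the domain of integration $|f|=O(|\ell(f)|+|g|)$, because $\ell$ is positive on $\Sigma\smallsetminus\{0\}$. Moreover $E\cap\partial\Sigma$ is null in $E$, and $\phi$ is continuous in the interior of $\Sigma$. By dominated convergence, the integral tends for $\sigma\to0$ to a constant multiple of $\int_{\Lambda\cap\Sigma}\phi(f,u)\dd f$. Hence this function of $u$ lies in $\mathcal A_D$.

Choose $g_0$ in the interior of $\Sigma$ with $\ell(g_0)=1$, and apply this to the lines $t\mapsto(1-\epsilon)f_t+\epsilon g_0$. For $t\in[0,1]$, concavity and upper semicontinuity give $\phi((1-\epsilon)f_t+\epsilon g_0,u)\to\phi(f_t,u)$ as $\epsilon\to0$. For any other $t$ the point eventually leaves $\Sigma$. Since $\Sigma\cap\{\ell=1\}$ is compact, the integrals converge to $\psi(u)$. So $\psi\in\mathcal A_D$, contradicting Lemma \ref{lem:pencil}.
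\end{proof}

\section{Questions}

We close with three problems that our methods leave open.

\begin{rem}
The cones in Theorems \ref{thm:moment} and \ref{thm:forms} have integral lifts exactly when they are countable unions of shadows. Is this true for every closed convex semi-algebraic set? Theorem \ref{thm:reduction} gives little information about a smooth convex body, since distinct supporting hyperplanes have no common contact point.
\end{rem}

\begin{rem}
What is the least dimension of a compact convex semi-algebraic set without an integral lift? It is at least five by Proposition \ref{prop:four}. That proposition gives no bound on the matrix sizes, so it does not show that the sets in question are shadows.
\end{rem}

\begin{rem}
Is the exceptional set in Theorem \ref{thm:gram} empty? The most natural case is the norm given by the apolarity pairing, and we do not know the answer even for binary sextics.
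\end{rem}

\end{document}
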